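\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A secant criterion for nonlinear stochastic feedback systems with multiplicative white noise: Global stability versus chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider negative feedback systems on the nonnegative orthant driven by multiplicative white noise, in which a cooperative linear network makes a long-lived end product that represses its own synthesis. Let $m$ be the Hill coefficient, $\e$ the decay rate of the end product, and $\kappa\in(0,1]$ the tail index of the open-loop response, capped at one. We prove that the top Lyapunov exponent is $\e(m^\kappa\cos\pi\kappa-1+o(1))$ as $\e\to0$, and that its sign decides the global dynamics. If $m^\kappa\cos\pi\kappa<1$, there is a globally attracting random equilibrium. If $m^\kappa\cos\pi\kappa>1$, there is none: the exponent is positive, and almost surely two distinct trajectories do not converge to each other. This is the classical secant condition with the number of stages replaced by $1/\kappa$. For the stochastic Goodwin system $\kappa$ is explicit. It follows that in every dimension $n\ge2$ and for every $m>1$, noise can turn a globally stable Goodwin system into a chaotic one, while for $m=1$ no choice of rates and noise intensities destroys stability.
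\end{abstract}

\section{Introduction}

This paper asks when a negative feedback loop driven by multiplicative white noise has a globally attracting random equilibrium, and what happens when it has none. Without noise, the stability of such loops is classical. The basic model is due to Goodwin \cite{G}: a chain of reactions whose last product represses the first. If there are $N$ stages with a common decay rate $\alpha$, and the logarithmic loop gain at the equilibrium is $m$, then the leading eigenvalues of the linearization have real part
\begin{equation}\label{det}
\alpha\big(m^{1/N}\cos(\pi/N)-1\big).
\end{equation}
This leads to the secant condition $m<\sec(\pi/N)^N$ of Tyson and Othmer \cite{TO} and Thron \cite{T}; see also Arcak and Sontag \cite{AS}. It is much weaker than the small-gain condition $m<1$. When it fails the loop may oscillate, but the Poincar\'e--Bendixson theorem of Mallet-Paret and Smith \cite{MS} rules out chaos.

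With noise, the role of the equilibrium is taken by a random equilibrium, that is, a stationary solution. Positive feedback preserves order, and can be treated by the theory of monotone random systems \cite{C,FGS2}. For negative feedback, Marcondes de Freitas and Sontag \cite{FS} proved a small-gain theorem under real noise. Jiang and Lv proved small-gain theorems under additive \cite{JL1} and multiplicative \cite{JL2} white noise, and Dong, Zhang and Zheng \cite{DZZ} extended the latter to periodic coefficients. Jiang and Lv apply their result to the stochastic Goodwin system. They point out that their bound is conservative, and leave its optimization open. General criteria for synchronization by noise \cite{FGS1,KLS} require a negative Lyapunov exponent, a related local stability property or a contracting metric as input, and for feedback loops this is the unknown. In the opposite direction, positive Lyapunov exponents have been established for certain weakly damped conservative systems and for oscillators with strong shear \cite{BG,BBP,CE,Ba}. To our knowledge, neither a stochastic counterpart of the secant condition nor a positive Lyapunov exponent has been obtained for the Goodwin system.

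We obtain both when the end product decays at a small rate $\e$. The other rates and noise intensities are fixed, and need not be small or large. Our main result, Theorem~\ref{main}, shows that the top Lyapunov exponent is
\begin{equation}\label{law}
\e\big(m^{\kappa}\cos\pi\kappa-1+o(1)\big),
\end{equation}
where $m$ is the Hill coefficient and $\kappa$ is a tail index of the open loop. It also shows that the system is globally stable when $m^\kappa\cos\pi\kappa<1$ and chaotic when $m^\kappa\cos\pi\kappa>1$. For the Goodwin system with Stratonovich decay rates $\alpha_i$ and noise intensities $\sigma_i$, we find, for generic parameters,
\[
\kappa=\min\Big\{1,\ \frac{2\alpha_1}{\sigma_1^2},\ \dots,\ \frac{2\alpha_{n-1}}{\sigma_{n-1}^2}\Big\}.
\]
Comparing \eqref{law} with \eqref{det}, one noisy stage makes the loop behave as if it had $1/\kappa$ equal stages. As $\kappa\to0$ the threshold $\sec(\pi\kappa)^{1/\kappa}$ decreases to $1$. Hence the small-gain threshold, conservative as it is without noise, is exact if stability is required for all rates and noise intensities (Corollary~\ref{sharp}).

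The following heuristic explains \eqref{law}. Let $y$ be the end product and $f(y)\approx Vy^{-m}$ the feedback. For $\kappa<1$, production is dominated by rare bursts, whose sizes $R$ occur with intensity proportional to $R^{-1-\kappa}dR$. A burst multiplies $y$ by $1+Rf(y)/y$, and it multiplies a perturbation of $y$ by approximately $1-mRf(y)/y$. The resulting logarithmic growth rates are in the ratio $1:m^\kappa\cos\pi\kappa$, and the first must balance the decay rate $\e$.

The proof does not pass to a limiting jump process. We replace the logarithm of the norm by the expected logarithm of the total future output of the open loop. This function is exactly harmonic for the open loop, and its averaging removes the singularity that arises when a burst almost cancels a perturbation. We obtain a single growth formula, uniform in the initial data, which applies to solutions, to tangent vectors and to differences of solutions.

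Several ingredients come from earlier work. The power tails are those of Kesten \cite{K} and Goldie \cite{Go}; see \cite{MW} for triangular recursions. For \emph{linear} two-dimensional systems with a constant small coupling, a fractional power in the Lyapunov exponent was predicted by Derrida and Hilhorst \cite{DH} and proved by Genovese, Giacomin and Greenblatt \cite{GGG}. The white noise version is solvable by Bessel functions \cite{BCGL,CGG}. Lemma~\ref{frozen} is of this type. In our problem the coupling depends on the state and has to be determined together with the solution. Trigonometric thresholds for equations driven by stable processes appear in Fournier's work on pathwise uniqueness \cite{F}. The passage from contraction on average to a stationary solution follows \cite{DF}.

Section 2 formulates the problem and the assumptions. Section 3 studies the open loop and proves the growth formula. Section 4 proves the criterion and applies it to the Goodwin system and to other networks. Section 5 discusses what remains open.

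\section{Problem and preliminaries}

Let $d\ge1$ and $n=d+1$. For $X=(x,y)\in\R^d_+\times\R_+$ we consider the Stratonovich system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dx&=[Ax+f(y)b]\,dt+\sum_{i=1}^d\sigma_ix_ie_i\circ dW^i_t,\\
dy&=[\ip{\ell}{x}-\e y]\,dt+\sqrt\e\,\sigma_ny\circ dW^n_t .
\end{aligned}\right.
\end{equation}
Here $W$ is a two-sided Wiener process in $\R^n$ on the canonical space $(\Omega,\mathscr F,\Pp)$ with shift $\theta_t$, the $e_i$ are the coordinate vectors, and $\sigma_n\in\R$ is arbitrary. Let $\mathscr F_t=\sigma\{W_s:s\le t\}$. In It\^o form, \eqref{sys} is a feedback system of the kind studied in \cite{JL2}, with output function $(f(y)b,0)$. We write $z\gg0$ if all coordinates of $z$ are positive, and assume the following.
\begin{enumerate}
\item[(A)] $A$ is cooperative (its off-diagonal entries are nonnegative), $b,\ell\in\R^d_+$, $e^Ab\gg0$, $e^{A^T}\ell\gg0$, and $\sigma_1\cdots\sigma_d\ne0$.
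\item[(H)] $f\in C^1(\R_+,(0,\infty))$, $f(\infty)=0$, and there are $m,V,\vartheta>0$ such that
\[
f'(y)=-mVy^{-m-1}\big(1+O(y^{-\vartheta})\big)\qquad\text{as }y\to\infty .
\]
\end{enumerate}
The two strict inequalities in (A) say that every species is reached by the input and influences the output. Assumption (H) holds for the Hill function $V/(K+y^m)$ with $K>0$ and $m\ge1$. It implies that $f$ and $f'$ are bounded and that $f(y)=Vy^{-m}(1+O(y^{-\vartheta}))$.

A diagonal change of variables removes the noise terms and leaves a random differential equation with a Lipschitz $C^1$ right-hand side. Thus \eqref{sys} generates a $C^1$ random dynamical system (RDS) $(\theta,\varphi)$ on $\R^n_+$; see \cite{A,C}.

\begin{definition}
A random variable $X^*$ in $\R^n_+$ is a \emph{random equilibrium} if $\varphi(t,\omega)X^*(\omega)=X^*(\theta_t\omega)$ a.s.\ for each $t\ge0$. It is \emph{globally attracting} if $\varphi(t,\theta_{-t}\omega)X_0\to X^*(\omega)$ in probability as $t\to\infty$, for every $X_0\in\R^n_+$.
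\end{definition}

We write $v=(u,w)\in\R^d\times\R$ and $\Pi v=u$. The norms $|\cdot|$ and $\|\cdot\|$ are the sums of the moduli of the entries of a vector and of a matrix. The \emph{open loop} is the linear system
\begin{equation}\label{open}
du=Au\,dt+\sum_{i=1}^d\sigma_iu_ie_i\circ dW_t^i,\qquad dw=\ip{\ell}{u}\,dt .
\end{equation}
Let $\hat A=(\hat a_{ij})$ be its $n\times n$ drift matrix, $\Psi(t,s)$ its fundamental matrix, and $\Phi(t,s)$ the upper left $d\times d$ block of $\Psi(t,s)$. Put $\Psi(t)=\Psi(t,0)$, $\Phi(t)=\Phi(t,0)$ and
\[
\xi=\int_0^\infty\Phi(t)^T\ell\,dt,\qquad \Xi=(\xi,1).
\]
Then $\ip{\Xi}{v}$ is the final value of $w$ when \eqref{open} starts at $v$, and
\begin{equation}\label{rec}
\Xi=\Psi(t)^T(\Xi\circ\theta_t),\qquad\text{where $\Xi\circ\theta_t$ is independent of $\Psi(t)$.}
\end{equation}
Our last assumption defines the index $\kappa$. It is verified in Section 4.2.
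\begin{enumerate}
\item[(T)] $\xi$ is a.s.\ finite, and one of the following holds.
\begin{enumerate}
\item[(T$_1$)] There is $\kappa\in(0,1)$ such that $H(z):=\lim_{s\to\infty}s^\kappa\,\Pp(\ip{\xi}{z}>s)$ exists in $(0,\infty)$ for every $z\gg0$.
\item[(T$_2$)] $\E|\xi|^p<\infty$ for some $p>1$. In this case we put $\kappa=1$.
\end{enumerate}
\end{enumerate}

All data except $\e$ are fixed, and $\e$ is small. Unless we say otherwise, constants $C,c>0$ and all estimates are uniform in $\e$, in time and in the initial data. A nonnegative random variable is \emph{light} if each of its moments is bounded in this uniform sense. The letter $M\ge1$ denotes light variables, which may change from line to line. An event is \emph{negligible} if its probability is $O(\e^p)$ for every $p$. For numbers, $P\preceq Q$ means that $P\le C_a\e^{-a}Q$ for every $a>0$. Finally,
\[
\nu=\e^{1/\kappa}\le\e,\qquad T=\lceil\log^2\e\rceil,\qquad t_0=\lceil3/\e\rceil,\qquad r(v)=\frac{|\Pi v|}{|v|}.
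\]

\section{Open-loop estimates and behaviour of the linearized RDS}

Assumptions (A), (H) and (T) are in force throughout this section. The first four lemmas concern the open loop only.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(i)]
\item For fixed $T_0$, the variable $\sup_{0\le s\le t\le T_0}\|\Psi(t,s)^{\pm1}\|$ is light. Each entry of $\Psi(t,s)$ either vanishes identically or is positive for all $t>s$. In the second case, the supremum of its reciprocal over $0\le s\le t-\frac12\le\frac12$ is light.
\item If $\beta>0$ and $\E|\xi|^\beta<\infty$, in particular if $0<\beta<\kappa$, then $\E\|\Phi(t)\|^\beta\le Ce^{-ct}$. Moreover $Z:=\int_{-\infty}^0\Phi(0,s)b\,ds$ satisfies $\E|Z|^\beta<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim is the usual moment bound for linear stochastic equations, applied to $\Psi(t)$ and $\Psi(t)^{-1}$. Repeated variation of constants writes $\Psi_{ij}(t,s)$ as a sum of positive terms, indexed by the paths from $j$ to $i$ in the graph of $\hat A$. If there is such a path, a shortest one contributes at least $c\exp(-C\sup_{[0,1]}|W|)$ in the stated range of times.

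(ii) By dominated convergence, $\Phi(t)^T(\xi\circ\theta_t)=\int_t^\infty\Phi(s)^T\ell\,ds$ tends to zero in $L^\beta$. The two factors are nonnegative and independent, and $\xi\gg0$ by (A). Hence $\E\|\Phi(t)\|^\beta\to0$, and submultiplicativity gives exponential decay. For $Z$, split the integral into unit intervals.
\end{proof}

The next lemma controls cancellations in the total output.

\begin{lemma}\label{anti}
Let $0<\beta<1$ and $\beta\le\kappa$. For $|v|=1$,
\begin{align}
\Pp\big(|\ip{\Xi}{v}|\le\delta|\Xi|\big)&\le C\delta^\beta&&(\delta>0),\label{ac1}\\
\Pp\big(|\ip{\Xi}{v}|\le\delta\big)&\le C(\delta|\Pi v|)^\beta&&(0<\delta\le\tfrac14).\label{ac2}
\end{align}
\end{lemma}

\begin{proof}
For $0\le t\le1$ put $\Psi^*(t)=\Psi(1,1-t)^T$ and $B_t=W_1-W_{1-t}$. Fix $\eta(0)\in\R^n_+$ with $\eta_n(0)=1$, and let $\eta(t)=\Psi^*(t)\eta(0)$. We first show that for every $\beta'<1$,
\begin{equation}\label{one}
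\Pp\big(|\ip{\eta(1)}{v}|\le\delta\big)\le C\delta^{\beta'},\qquad\text{uniformly in $\eta(0)$ and $v$.}
\end{equation}
We have $\eta_n\equiv1$. For $i\le d$ and $t>0$ we have $\eta_i\ge\Psi^*_{in}>0$ and
\[
d\log\eta_i=\rho_i\,dt+\sigma_i\,dB^i_t,\qquad\rho_i=\sum_j\hat a_{ji}\,\eta_j/\eta_i .
\]
If $j\ne i$ and $\hat a_{ji}>0$, then $\Psi^*_{jk}>0$ implies $\Psi^*_{ik}>0$. By Lemma~\ref{basic}(i), the variable $M=\sup_{[1/2,1]}\max_{i\le d}(|\rho_i|+1/\eta_i)$ is therefore light, uniformly in $\eta(0)$.

Let $a\in(0,1)$, let $\delta$ be small, and put $\tau=\delta^a$. Truncate the $\rho_i$ at $\pm\tau^{-1/2}$. Girsanov's theorem on $[1-\tau,1]$ gives a measure $\mathbb Q$ under which $\tilde B^i$, obtained by adding the truncated drift $\rho_i/\sigma_i$ to $B^i$ on this interval, are independent Wiener processes. The density $d\Pp/d\mathbb Q$ is bounded in every $L^p(\mathbb Q)$. On $\{M\le\tau^{-1/2}\}$ the quantity $\ip{\eta(1)}{v}$ equals
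\[
F=v_n+\sum_{i\le d}z_i\exp\big(\sigma_i(\tilde B^i_1-\tilde B^i_{1-\tau})\big),\qquad z_i=v_i\,\eta_i(1-\tau),
\]
and $|v_n|+\sum|z_i|\ge\tau^{1/2}$. Condition under $\mathbb Q$ on the past at time $1-\tau$, and suppose that the last inequality holds. There are two cases.
\begin{itemize}
\item If $\sum|z_i|\ge\tau^{1/2}/5$, then $|F|\le\delta$ has probability at most $C\delta/\tau$, because the exponentials are independent with densities bounded by $C\tau^{-1/2}$.
\item Otherwise $|v_n|\ge4\tau^{1/2}/5$. Then $|F|>\delta$ unless one of the exponentials exceeds $2$, which has probability at most $Ce^{-c/\tau}$.
\end{itemize}
By H\"older's inequality, the left side of \eqref{one} is at most $C_p(\delta/\tau)^{1-1/p}+C_p\tau^p$ for every $p>1$. Taking $a$ small and then $p$ large proves \eqref{one}.

Now $\Xi=\Psi^*(1)\Xi'$ with $\Xi'=\Xi\circ\theta_1$, and $|\Xi|\le\|\Psi^*(1)\|\,|\Xi'|$. Condition on $\Xi'$, put $s=\delta|\Xi'|$, and distinguish whether $\|\Psi^*(1)\|$ exceeds a small power of $1/s$. By \eqref{one}, the conditional probability of the event in \eqref{ac1} is at most $C\min(1,s)^{\beta''}$ for any fixed $\beta''\in(\beta,1)$. Since $\Pp(|\Xi'|>t)\le Ct^{-\beta}$, integration gives \eqref{ac1}.

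If $|\Pi v|\ge\frac12$, then \eqref{ac2} follows from $|\Xi|\ge1$. Otherwise $|v_n|\ge\frac12$, so $|\ip{\Xi}{v}|\le\delta\le\frac14$ forces $|\Pi v|\,|\Xi|\ge\frac14$. We then apply \eqref{ac1} with $4\delta|\Pi v|$ in place of $\delta$.
\end{proof}

Our substitute for $\log|v|$ is the function
\[
U(v)=\E\log|\ip{\Xi}{v}|,\qquad v\in\R^n\setminus\{0\}.
\]

\begin{lemma}\label{corr}
\begin{enumerate}[\rm(i)]
\item $U(sv)=U(v)+\log|s|$, $\big|U(v)-\log|v|\big|\le C$, and $\E U(\Psi(t)v)=U(v)$.
\item If $0<\beta<1$ and $\beta\le\kappa$, then
$|U(v)-U(v')|\le C\big(|v-v'|/\min(|v|,|v'|)\big)^\beta$.
\item If $0<\beta<\kappa$, there is $T_0\ge1$ such that $\E\,r(\Psi(T_0)v)^\beta\le\frac14r(v)^\beta$ for all $v\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{ac1} and \eqref{rec}. For (ii), put $\rho=|v-v'|/|v|$ and $R=|v|\,|\Xi|/|\ip{\Xi}{v}|$. By \eqref{ac1},
\[
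U(v')-U(v)\le\E\log(1+\rho R)=\int_0^\infty\frac{\Pp(\rho R>s)}{1+s}\,ds\le C\rho^\beta .
\]
Now exchange $v$ and $v'$.

For (iii), let $|v|=1$ and choose $L$ with $\Pp(|\Xi|\le L)\ge\frac12$. By \eqref{rec} and \eqref{ac2}, for $\delta\le1/(4L)$ and all $t$,
\[
\Pp(|\Psi(t)v|\le\delta)\le2\,\Pp(|\ip{\Xi}{v}|\le L\delta)\le C\delta^\beta r(v)^\beta .
\]
Since $\Pi\Psi(t)v=\Phi(t)\Pi v$, we get $\E\,r(\Psi(t)v)^\beta\le C(\delta^\beta+\delta^{-\beta}e^{-ct})\,r(v)^\beta$. Choose $\delta$ small and then $t$ large.
\end{proof}

We next compute the effect on $U$ of a small constant gain $g$ that acts for one unit of time. With $Z$ as in Lemma~\ref{basic}, put
\[
Y=\Psi(1)(Z,0),\qquad\zeta=\int_0^1\Psi(1,s)(b,0)\,ds .
\]
Define
\[
\Gamma(g)=U\big(e_n+g(Y+\zeta)\big)-U(e_n+gY)\quad\text{for }|g|\le1,\qquad\Gamma(g)=0\quad\text{for }|g|>1,
\]
and let $\gamma(g)=\E\,\Gamma(g)$.

\begin{lemma}\label{frozen}
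If $0<\beta<1$ and $\beta\le\kappa$, then $|\Gamma(g)|\le M|g|^\beta$ with $M$ independent of $g$. In particular $\gamma$ is bounded. There is $c_0>0$ such that, as $s\downarrow0$,
\[
\gamma(s)=(c_0+o(1))\,s^\kappa,\qquad\gamma(-s)=(c_0\cos\pi\kappa+o(1))\,s^\kappa .
\]
\end{lemma}

\begin{proof}
By (A) and Lemma~\ref{basic}(i), the coordinates of $\zeta$ and their reciprocals are light. Also $|Z|\le\|\Phi(1)^{-1}\|\,|\Pi Y|$. So both $z=Y$ and $z=Y+\zeta$ satisfy $0\le z_n\le M|\Pi z|$, where $M$ depends only on the noise in $[0,1]$. Therefore
\begin{equation}\label{low}
|e_n+gz|\ge|1+gz_n|+|g|z_n/M\ge1/M ,
\end{equation}
and the first claim follows from Lemma~\ref{corr}(ii).

Assume (T$_1$). Fix $z\in\R^n_+$ with $\Pi z\gg0$, and let $R=\ip{\Xi}{z}$. The measures $s^{-\kappa}\Pp(sR\in dt)$ converge vaguely on $(0,\infty)$ to $H(\Pi z)\kappa t^{-\kappa-1}dt$. The functions $\log|1\pm t|$ are uniformly integrable with respect to them. Near $0$ and $\infty$ this follows from $\Pp(R>t)\le C_zt^{-\kappa}$. Near $1$ it follows from the bound $\Pp(|1-sR|\le\delta)\le C_z(\delta s)^\kappa$ for small $\delta$ and $s$, which is a case of \eqref{ac2}. Integration by parts gives the classical integrals
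\[
\int_0^\infty\log(1+t)\,\frac{\kappa\,dt}{t^{1+\kappa}}=\frac{\pi}{\sin\pi\kappa},\qquad
\int_0^\infty\log|1-t|\,\frac{\kappa\,dt}{t^{1+\kappa}}=\mathrm{p.v.}\!\int_0^\infty\frac{t^{-\kappa}\,dt}{t-1}=\frac{\pi\cos\pi\kappa}{\sin\pi\kappa}.
\]
The limits of $s^{-\kappa}U(e_n\pm sz)$ are these two numbers multiplied by $H(\Pi z)$. The first claim with $\beta=\kappa$ justifies dominated convergence, and the assertion follows with
\[
c_0=\frac{\pi}{\sin\pi\kappa}\,\E\big[H(\Pi Y+\Pi\zeta)-H(\Pi Y)\big]<\infty .
\]
The function $H$ is positive, nondecreasing and homogeneous of degree $\kappa$, and $\Pi\zeta\gg0$. Hence the integrand is positive and $c_0>0$.

Assume (T$_2$), with $p\le2$, and let $1<p'<p$. We have $|\log|1+t|-t|\le C|t|^{p'}(1+\log_-|1+t|)$ for $t\neq-1$. Together with H\"older's inequality and \eqref{ac1}, this gives
\[
|U(e_n+v)-\ip{\E\Xi}{v}|\le C|v|^{p'}\big(1+\log_-|e_n+v|\big).
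\]
By \eqref{low} and $\E|Z|^p<\infty$, it follows that $\gamma(g)=g\ip{\E\Xi}{\E\zeta}+O(|g|^{p'})$. This is the assertion for $\kappa=1$.
\end{proof}

We now close the loop. Let $X=(x,y)$ and $X'=(x',y')$ be two solutions of \eqref{sys} with deterministic initial values, which may coincide. Consider the linear system for $v=(u,w)$
\begin{equation}\label{lin}
du=[Au+g_twb]\,dt+\sum_{i=1}^d\sigma_iu_ie_i\circ dW^i_t,\qquad
dw=[\ip{\ell}{u}-\e w]\,dt+\sqrt\e\,\sigma_nw\circ dW^n_t .
\end{equation}
We treat two kinds of pairs $(v,g)$ together:
\begin{enumerate}[(a)]
\item $v=X$ and $g_t=f(y_t)/y_t$ for $t>0$;
\item $g_t=\int_0^1f'((1-s)y_t+sy_t')\,ds$, and $v$ solves \eqref{lin} with a deterministic $v_0\ne0$.
\end{enumerate}
Case (b) includes $v=X-X'$, and for $X'=X$ it includes $v_t=D\varphi(t,\omega,X_0)v_0$. Let $\Psi^\e(t,s)$ be the fundamental matrix of \eqref{lin} with $g=0$, and put
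\[
N(t,s)=\exp\big(-\e(t-s)+\sqrt\e\,\sigma_n(W^n_t-W^n_s)\big).
\]

\begin{lemma}\label{apriori}
\begin{enumerate}[\rm(i)]
\item $1/y_t$ is light for $t\ge1$.
\item For each $a>0$, the event $\{y_t<\nu^{-1/(m+1)}\e^a\}$ is negligible for $t\ge1/\e$.
\item There is $\beta_0\in(0,1)$ such that $\E|X_t|^{\beta_0}\le C_\e(1+|X_0|^{\beta_0})$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in\{1,1/\e\}$ and $t\ge\tau$, put
\[
L=\sup_{t-\tau\le s\le t}N(t,s)^{-1},\qquad S_\tau=\int_{t-\tau}^t\ip{e_n}{\Psi(t,s)(b,0)}\,ds .
\]
The variable $L$ is light, and $y_s\le Ly_t$ on $[t-\tau,t]$. Since $f(y)\ge c(1+y)^{-m}$, variation of constants and positivity give
\begin{equation}\label{path}
Ly_t\ge c\,S_\tau\,(1+Ly_t)^{-m}.
\end{equation}
As $S_1$ has the law of $\zeta_n$, this proves (i).

For (ii), it suffices by \eqref{path} to show that $\{S_{1/\e}<\nu^{-1}\e^a\}$ is negligible for every $a\in(0,1)$. Under (T$_2$) this holds because $S_{1/\e}$ dominates a sum of $\lfloor1/\e\rfloor$ independent copies of $\zeta_n$. Under (T$_1$), cut the interval into blocks of length $T+1$. In each block keep only the output within the block that is caused by the input in its first unit of time. Then $S_{1/\e}$ dominates at least $c/(\e T)$ independent copies of
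\[
\ip{\xi\circ\theta_1}{\Pi\zeta}-\ip{\xi\circ\theta_{T+1}}{\Phi(T+1,1)\Pi\zeta}.
\]
The first term exceeds $1+\nu^{-1}\e^a$ with probability at least $c\e^{1-a\kappa}$. The second exceeds $1$ with probability at most $Ce^{-cT}$. So the probability that no copy exceeds $\nu^{-1}\e^a$ is at most $\exp(-c\e^{-a\kappa}/T)$.

For (iii), take $\beta_0<\kappa$ with $\beta_0\sigma_n^2<2$. The diagonal blocks of $\Psi^\e(t,0)$ are $\Phi(t)$ and $N(t,0)$, whose moments of order $\beta_0$ decay exponentially. The remaining block is $\int_0^tN(t,s)\ell^T\Phi(s)\,ds$, and the factors in it are independent. Splitting into unit intervals, we see that $\E\|\Psi^\e(t,0)\|^{\beta_0}$ decays exponentially. As $f$ is bounded, variation of constants gives (iii).
\end{proof}

We record some consequences. Fix $T_0\ge1$. For $t\ge1$,
\begin{equation}\label{crude}
\sup_{t\le s\le t+T_0}\Big(|g_s|+\frac{|v_s|}{|v_t|}+\frac{|v_t|}{|v_s|}\Big)\quad\text{is light.}
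\end{equation}
In case (b) this holds because $g$ is bounded. In case (a) it follows from $X_s\ge\Psi^\e(s,t)X_t$, the boundedness of $f$, and Lemma~\ref{apriori}(i).

In both cases $|g_s|\le C\min(y_s,y_s')^{-m-1}$, and $y_s\ge N(s,t)y_t$. By Lemma~\ref{apriori}(ii) and \eqref{crude}, for every $p\geq1$ and $t\ge1/\e$,
\begin{equation}\label{gsmall}
\Big\|\sup_{t\le s\le t+T_0}|g_s|\Big\|_{L^p}+\|\bar g_t\|_{L^p}\preceq\nu,\qquad\text{where }\ \bar g_t=\sup_{t\le s\le t+T_0}\frac{|g_sw_s|}{|v_t|}.
\end{equation}

The process $(u_s,w_s/N(s,t))$ solves \eqref{open} with the forcing $(g_sw_sb,\,(N(s,t)^{-1}-1)\ip{\ell}{u_s})$. On $[t,t+T_0]$ we have $|N(s,t)^{-1}-1|\le M\sqrt\e$ and $|u_s|\le M(r(v_t)+\bar g_t)|v_t|$. Hence, for $t\le s\le t+T_0$,
\begin{align}
\Big|\frac{v_s}{N(s,t)}-\Psi(s,t)v_t-\int_t^s\Psi(s,s')(b,0)\,g_{s'}w_{s'}\,ds'\Big|&\le M\sqrt\e\,\big(r(v_t)+\bar g_t\big)|v_t|,\label{duh1}\\
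\Big|\frac{v_s}{N(s,t)}-\Psi(s,t)v_t\Big|&\le M\big(\sqrt\e\,r(v_t)+\bar g_t\big)|v_t|.\label{duh2}
\end{align}
In these two estimates $M$ depends only on the increments of $W$ in $[t,t+T_0]$.

\begin{lemma}\label{rsmall}
If $0<\beta<\kappa$ and $t\ge2/\e$, then $\E\sup_{t\le s\le t+1}r(v_s)^\beta\preceq\nu^\beta$.
\end{lemma}

\begin{proof}
Take $T_0$ from Lemma~\ref{corr}(iii). Since $|r(v')-r(v)|\le2|v'-v|/|v|$, estimate \eqref{duh2} gives
\begin{equation}\label{rstep}
r(v_s)\le r(\Psi(s,t)v_t)+M\big(\sqrt\e\,r(v_t)+\bar g_t\big),
\end{equation}
with $M$ independent of $\mathscr F_t$. Therefore
\[
\E\,r(v_{t+T_0})^\beta\le\big(\tfrac14+C\e^{\beta/2}\big)\,\E\,r(v_t)^\beta+\E(M\bar g_t)^\beta .
\]
We iterate this from a time in $[1/\e,1/\e+T_0]$, using $r\le1$ and \eqref{gsmall}. This gives $\E\,r(v_t)^\beta\preceq\nu^\beta$ for $t\ge2/\e$. The bound for the supremum follows from \eqref{rstep} and $r(\Psi(s,t)v_t)\le Mr(v_t)$.
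\end{proof}

We can now prove the growth formula.

\begin{proposition}\label{growth}
There is $\delta>0$ such that for all small $\e$, all $t\ge t_0$, all initial data, and both cases {\rm(a)} and {\rm(b)},
\[
\Big|\E\big[U(v_{t+1})-U(v_t)\big]+\e-\E\,\gamma(g_{t-T})\Big|\le\e^{1+\delta}.
\]
\end{proposition}

\begin{proof}
Put $a=\frac14\min\{\frac13,\frac{\vartheta}{2m+2}\}$, and fix $\beta<\kappa$ so close to $\kappa$ that $\beta/\kappa+a\beta/2>1$. Take $T_0=1$, and write $N=N(t+1,t)$, $\Psi=\Psi(t+1,t)$, $g_*=g_{t-T}$ and $I=[t-T,t+1]$.

\emph{Step 1: reduction.} Let $\Delta=U(v_{t+1}/N)-U(\Psi v_t)$. By Lemma~\ref{corr}(i),
\[
\E\big[U(v_{t+1})-U(v_t)\big]=-\e+\E\Delta .
\]
By Lemma~\ref{corr}(ii), \eqref{crude} and \eqref{duh2},
\begin{equation}\label{delta}
|\Delta|\le M\big(\sqrt\e\,r(v_t)\big)^\beta+M\bar g_t^{\,\beta}.
\end{equation}
Put
\[
\tilde Z=\int_{t-T}^t\Phi(t,s)b\,ds+\Phi(t,t-T)Z .
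\]
This variable has the law of $Z$. It is independent of $g_*$, because $Z$ depends only on the noise at negative times and $g_*$ only on the noise in $[0,t-T]$. Define $\tilde Y$, $\tilde\zeta$ and $\tilde\Gamma$ like $Y$, $\zeta$ and $\Gamma$, using $\tilde Z$ and the noise in $[t,t+1]$. Then $\E\,\tilde\Gamma(g_*)=\E\,\gamma(g_*)$. It remains to compare $\Delta$ with $\tilde\Gamma(g_*)$.

\emph{Step 2: a good event.} Let $G$ be the event on which the following hold.
\begin{itemize}
\item For all $s\in I$, the numbers $r(v_s)$, $r(X_s)$, $r(X'_s)$ and $|g_s|$ are at most $\nu\e^{-a}$.
\item For all $s\in I$, $\min(y_s,y_s')\ge\e^{-1/(2m+2)}$ and $|\log N(s,t-T)|\le\e^{1/3}$.
\item $\|\Phi(t,t-T)\|(1+|Z|)\le\e\nu$.
\item $|\tilde Z|$, $\|\Psi\|$, $|\tilde\zeta|$ and the variable $M$ in \eqref{duh1} are at most $\e^{-a}$.
\end{itemize}
By Lemmas~\ref{basic}, \ref{apriori} and \ref{rsmall}, estimate \eqref{gsmall} and Markov's inequality, $\Pp(G^c)\preceq\e^{a\beta}$.

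By H\"older's inequality and Lemma~\ref{rsmall} with an exponent in $(\beta,\kappa)$, the first term in \eqref{delta} has expectation $\preceq\e^{\beta/2}\nu^\beta$. By \eqref{gsmall} and Lemma~\ref{frozen}, the second term and $\tilde\Gamma(g_*)$ have $L^2$ norms $\preceq\nu^\beta$. Hence
\begin{equation}\label{bad}
\E\big[|\Delta-\tilde\Gamma(g_*)|;\,G^c\big]\preceq\e^{a\beta/2}\nu^\beta .
\end{equation}

\emph{Step 3: comparison on $G$.} On $G$ the process $w$ does not vanish in $I$, and
\[
d\log|w_s|=\ip{\ell}{u_s}w_s^{-1}\,ds+d\log N(s,t-T).
\]
So $w_s/w_t=1+O(\e^{1/3})$ for $s\in I$, and the same holds for $y$ and $y'$. By (H) and the lower bound on $y$ and $y'$, we get
\[
g_sw_s=g_*w_t\big(1+O(\e^{4a})\big),\qquad s\in I .
\]
Variation of constants for $u$ on $[t-T,t]$, together with $\Phi(t,s)b\ge0$, now gives
\[
\Big|\frac{u_t}{w_t}-g_*\tilde Z\Big|\le\|\Phi(t,t-T)\|(1+|Z|)+C\e^{4a}|g_*|\,|\tilde Z|\le C\e^{2a}\nu .
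\]
Since $\Psi e_n=e_n$, this and \eqref{duh1} yield
\[
\frac{\Psi v_t}{w_t}=e_n+g_*\tilde Y+O(\e^a\nu),\qquad
\frac{v_{t+1}}{Nw_t}=e_n+g_*(\tilde Y+\tilde\zeta)+O(\e^a\nu).
\]
Here $|g_*|(|\tilde Y|+|\tilde\zeta|)\le C\e^{1-3a}$, so all these vectors are close to $e_n$. By Lemma~\ref{corr}(i) and (ii), $|\Delta-\tilde\Gamma(g_*)|\le C(\e^a\nu)^\beta$ on $G$. With \eqref{bad}, the total error is $\preceq\e^{\beta/\kappa+a\beta/2}$, and this exponent exceeds $1$.
\end{proof}

\section{Stability, chaos and the secant criterion}

We first prove the criterion under (A), (H) and (T). We then verify (T) for concrete systems.

\subsection{The criterion}

Put
\[
\Lambda=m^\kappa\cos\pi\kappa,\qquad\mathcal D(y,y')=\int_0^1m\big((1-s)y+sy'\big)^{-m-1}ds=\frac{y^{-m}-y'^{\,-m}}{y'-y}.
\]
The next lemma is the reason why the local and global thresholds agree. It compares a Stolarsky mean with a power mean, a type of inequality studied in \cite{P}. We give a direct proof.

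\begin{lemma}\label{mean}
If $\kappa<\frac12$ and $\Lambda<1$, then for all $y,y'>0$,
\[
\mathcal D(y,y')^\kappa\le\frac{m^\kappa}{2}\Big(y^{-(m+1)\kappa}+y'^{\,-(m+1)\kappa}\Big).
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{three}
m-1\le3\kappa(m+1).
\end{equation}
This is clear if $\kappa\ge\frac13$ or $m\le1$. The function $\kappa^{-2}\log\sec\pi\kappa$ has nonnegative Taylor coefficients, so it is increasing. At $\kappa=0.3$ it is less than $6$. Thus for $\kappa\le0.3$ and $m>1$, the condition $\Lambda<1$ gives $\frac{m-1}{m+1}\le\frac12\log m<3\kappa$. For $0.3<\kappa<\frac13$ it gives $m<8$, so $\frac{m-1}{m+1}<\frac79<3\kappa$.

By homogeneity we may take $y=e^{-t}$ and $y'=e^t$ with $t>0$. With $s=(m+1)\kappa$, the claim becomes
\begin{equation}\label{hyp}
\log\frac{\sinh mt}{m\sinh t}\le\frac1\kappa\log\cosh st .
\end{equation}
The derivatives of the two sides are $\phi=m\coth mt-\coth t$ and $\psi=(m+1)\tanh st$. Direct calculation gives
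\[
\phi'+\phi^2+2\phi\coth t=m^2-1 .
\]
Using $\tanh(st)\coth t\ge\tanh(st)/t\ge s\,\mathrm{sech}^2st$ and \eqref{three}, we also get
\[
\psi'+\psi^2+2\psi\coth t\ge3s(m+1)\,\mathrm{sech}^2st+(m+1)^2\tanh^2st\ge m^2-1 .
\]
Hence $(\psi-\phi)\sinh^2t\,\exp\int_0^t(\psi+\phi)$ is nondecreasing. It tends to zero as $t\downarrow0$, so $\phi\le\psi$. Integration gives \eqref{hyp}.
\end{proof}

\begin{theorem}[Stochastic secant criterion]\label{main}
Let {\rm(A)}, {\rm(H)} and {\rm(T)} hold, and let $\Lambda=m^\kappa\cos\pi\kappa$.
\begin{enumerate}[\rm(i)]
\item {\rm(Lyapunov exponent)} For every $a>0$ there is $\e_0>0$ such that for $\e<\e_0$, every $X_0\in\R^n_+$ and every $v_0\ne0$,
\[
\limsup_{t\to\infty}\Big|\frac1t\log|D\varphi(t,\omega,X_0)v_0|-\e(\Lambda-1)\Big|\le a\e\qquad\text{a.s.}
\]
\item {\rm(Global stability)} If $\Lambda<1$ and $\e$ is small, there is a globally attracting, $\mathscr F_0$-measurable random equilibrium $X^*$. There are $p,C,c>0$, depending on $\e$, such that for all $X_0\in\R^n_+$ and $t\ge0$,
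\[
\E\big|\varphi(t,\theta_{-t}\omega)X_0-X^*(\omega)\big|^p\le C(1+|X_0|)^pe^{-ct}.
\]
Moreover, for every $X_0$, the difference $\varphi(t,\omega)X_0-\varphi(t,\omega)X^*(\omega)$ tends to zero exponentially fast, a.s.
\item {\rm(Chaos)} If $\Lambda>1$, there is $c>0$ such that the following holds for small $\e$. For any two solutions with distinct deterministic initial values, the set
\[
\{t\in\mathbb N:\ |y_t-y_t'|\ge c(1+y_t)\}
\]
has lower density at least $c\e$, a.s. In particular, no random equilibrium is globally attracting.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof $o(1)$ denotes quantities bounded by a deterministic function of $\e$ alone that tends to zero with $\e$. Put
\[
q_t=c_0V^\kappa(1+y_t)^{-(m+1)\kappa},
\]
and define $q'_t$ in the same way from $y'_t$. These processes are bounded. Call a time $t$ \emph{regular} if $\min(y_t,y'_t)\ge\e^{-1/(2m+2)}$. By Lemma~\ref{apriori}(ii), each $t\ge1/\e$ is regular with probability at least $1-\e^2$. At regular times, (H) and Lemma~\ref{frozen} give
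\begin{equation}\label{reg}
\gamma(g_t)=
\begin{cases}
(1+o(1))\,q_t&\text{in case (a)},\\
c_0V^\kappa(\cos\pi\kappa+o(1))\,\mathcal D(y_t,y_t')^\kappa&\text{in case (b)}.
\end{cases}
\end{equation}

\emph{Time averages.} For integers $t>t_0$ let
\[
\chi_t=U(v_{t+1})-U(v_t)+\e-\gamma(g_{t-T}).
\]
These variables are $\mathscr F_{t+1}$-measurable, and bounded in $L^2$ by \eqref{crude}. Proposition~\ref{growth} is uniform in the initial data, so the Markov property gives $|\E[\chi_t\mid\mathscr F_{t-t_0}]|\le\e^{1+\delta}$. Along each residue class modulo $t_0+1$, the variables $\chi_t-\E[\chi_t\mid\mathscr F_{t-t_0}]$ are martingale differences. By the strong law and Lemma~\ref{corr}(i), almost surely, for all large integers $J$,
\begin{equation}\label{avg}
\Big|\frac1J\log|v_J|+\e-\frac1J\sum_{t=1}^J\gamma(g_t)\Big|\le2\e^{1+\delta}.
\end{equation}
The same argument shows that the proportion of irregular times in $\{1,\dots,J\}$ is eventually at most $2\e^2$. By Lemma~\ref{apriori}(i), (iii) and the Borel--Cantelli lemma, $J^{-1}\log|X_J|\to0$ a.s. So \eqref{avg} in case (a) gives, almost surely for all large $J$,
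\begin{equation}\label{balance}
\frac1J\sum_{t=1}^Jq_t=(1+o(1))\,\e .
\end{equation}

\emph{Proof of} (i). Take case (b) with $X'=X$. Since $\mathcal D(y,y)=my^{-m-1}$, we have $\gamma(g_t)=(\Lambda+o(1))q_t$ at regular times. Now \eqref{avg} and \eqref{balance} prove (i) along the integers. Real times follow from \eqref{crude} and the Borel--Cantelli lemma.

\emph{Proof of} (iii). Choose $c_1>0$ such that $\Lambda':=\Lambda(1+2c_1)^{-(m+1)\kappa}>1$, and take $v=X-X'$. At a regular time with $|y_t-y'_t|<c_1(1+y_t)$, we have $y'_t\le(1+2c_1)y_t$. Since $\cos\pi\kappa>0$, this gives $\gamma(g_t)\ge(\Lambda'-o(1))q_t$. At every other time, $\gamma(g_t)\ge\Lambda'q_t-C$. Let $\rho_J$ be the proportion of $t\in\{1,\dots,J\}$ with $|y_t-y'_t|\ge c_1(1+y_t)$. By \eqref{avg} and \eqref{balance}, for large $J$,
\[
\frac1J\log|X_J-X'_J|\ge(\Lambda'-1-o(1))\,\e-C\rho_J .
\]
The upper limit of the left side is at most zero. Hence $\liminf\rho_J\ge c\e$.

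If some random equilibrium were globally attracting, the invariance of $\Pp$ under $\theta_t$ would give $X_t-X'_t\to0$ in probability. Then $\E\rho_J\to0$, which contradicts Fatou's lemma.

\emph{Proof of} (ii). Let $\Lambda_+=\max(\Lambda,0)<1$, and take $v=X-X'$. At regular times,
\begin{equation}\label{two}
\gamma(g_t)\le(\Lambda_++o(1))\,\frac{q_t+q'_t}{2}.
\end{equation}
For $\kappa<\frac12$ this follows from \eqref{reg} and Lemma~\ref{mean}. For $\kappa\ge\frac12$ it follows from $\cos\pi\kappa\le0$ and $\mathcal D(y,y')\le m\min(y,y')^{-m-1}$.

By Lemma~\ref{apriori}(i), (iii) and Jensen's inequality,
\[
\E\log\frac{|X_{t_0+J}|}{|X_{t_0}|}\le\frac1{\beta_0}\,\E\log\Big[C_\e\big(1+|X_{t_0}|^{-\beta_0}\big)\Big]\le C_\e ,
\]
uniformly in $J$ and $X_0$. Summing Proposition~\ref{growth} in case (a) therefore gives
\[
\sum_{t=t_0}^{t_0+J-1}\E\,q_{t-T}\le(1+o(1))\,\e J+C_\e ,
\]
and the same holds for $q'$. We now sum Proposition~\ref{growth} in case (b) and use \eqref{two}. Because $g$ is bounded, the interval $[0,t_0]$ contributes at most $C_\e$. Thus
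\[
\E\log\frac{|v_{t_0+J}|}{|v_0|}\le C_\e-(1-\Lambda_+-o(1))\,\e J .
\]
Fix $J$, depending only on $\e$, so that the right side is at most $-1$. The variable $R=\log(|v_{t_0+J}|/|v_0|)$ satisfies $\E e^{|R|}\le C_\e$ uniformly in the initial data. So for a small $p\le\beta_0$,
\[
\E e^{pR}\le1-p+C_\e p^2\le1-p/2 .
\]
Iterating by the Markov property, we obtain constants depending on $\e$ such that
\begin{equation}\label{contr}
\E\sup_{t\le s\le t+1}|X_s-X'_s|^p\le Ce^{-ct}|X_0-X'_0|^p,\qquad t\ge0 .
\end{equation}

For $t'\ge t$, the cocycle property, independence, \eqref{contr} and Lemma~\ref{apriori}(iii) give
\[
\E\big|\varphi(t',\theta_{-t'}\omega)0-\varphi(t,\theta_{-t}\omega)X_0\big|^p\le Ce^{-ct}\,\E\big|\varphi(t'-t,\omega)0-X_0\big|^p\le C(1+|X_0|)^pe^{-ct}.
\]
So $\varphi(t',\theta_{-t'}\omega)0$ converges in $L^p$ to an $\mathscr F_0$-measurable limit $X^*$, and the stated bound holds. Continuity of $\varphi(t,\omega)$ shows that $X^*$ is a random equilibrium. Finally, $X^*$ is independent of the future noise, so \eqref{contr} applies with $X'_0=X^*$. The Borel--Cantelli lemma gives the last assertion.
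\end{proof}

\begin{remark}
Stationary distributions exist by Lemma~\ref{apriori}(iii) and the Krylov--Bogolyubov argument. By Theorem~\ref{main}(i), the top Lyapunov exponent of each ergodic one is given by \eqref{law}. It is positive in case (iii).
\end{remark}

\begin{remark}\label{nonoise}
The chaos is caused by the noise. Suppose that all $\sigma_i$ vanish and $A$ is Hurwitz. Then for every $m$ and all small $\e$, all solutions converge to one equilibrium.

Indeed, now $\xi=-(A^T)^{-1}\ell$, and an equilibrium is obtained by solving $\e y=\ip{\xi}{b}f(y)$. In \eqref{path} we have $L=e$ and $S_{1/\e}\ge c/\e$. So for the difference $v$ of two solutions, $-C\e\le g_t\le0$ when $t\ge1/\e$. The function $z=\ip{\Xi}{v}$ satisfies
\[
\dot z=\big(g_t\ip{\xi}{b}-\e\big)\big(z-\ip{\xi}{u}\big).
\]
Let $|\cdot|_*$ be a norm in which $e^{tA}$ contracts exponentially. Then $|z|+\sqrt\e\,|u|_*$ decays at rate at least $\e/2$.
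\end{remark}

\subsection{The Goodwin system and other networks}

For $n\ge2$ and $\alpha_i>0$, consider the single loop system
\begin{equation}\label{good}
\left\{\begin{aligned}
dx_1&=[f(x_n)-\alpha_1x_1]\,dt+\sigma_1x_1\circ dW^1_t,\\
dx_i&=[x_{i-1}-\alpha_ix_i]\,dt+\sigma_ix_i\circ dW^i_t,\qquad2\le i\le n-1,\\
dx_n&=[x_{n-1}-\e x_n]\,dt+\sqrt\e\,\sigma_nx_n\circ dW^n_t .
\end{aligned}\right.
\end{equation}
With $f(y)=V/(K+y^m)$ this is the stochastic Goodwin system. It has the form \eqref{sys} with $b=e_1$ and $\ell=e_d$, and (A) holds if $\sigma_1\cdots\sigma_d\ne0$. Put
\[
\kappa_i=\frac{2\alpha_i}{\sigma_i^2},\qquad\kappa_*=\min_{i\le d}\kappa_i .
\]

We use Goldie's implicit renewal theorem \cite[Theorem 2.3]{Go} in the following form. Let $R\ge0$ be independent of a nondegenerate lognormal variable $P$ with $\E P^\kappa=1$. Suppose that
\[
I=\int_0^\infty\big(\Pp(R>s)-\Pp(PR>s)\big)s^{\kappa-1}\,ds
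\]
converges absolutely. Then $s^\kappa\Pp(R>s)\to I/\E[P^\kappa\log P]$ as $s\to\infty$.

\begin{lemma}\label{tail}
Let $\sigma_1\cdots\sigma_d\ne0$ in \eqref{good}. If $\kappa_*>1$, then {\rm(T$_2$)} holds. If $\kappa_*<1$ and the minimum is attained at only one index, then {\rm(T$_1$)} holds with $\kappa=\kappa_*$.
\end{lemma}

\begin{proof}
The matrix $\Phi$ is lower triangular, with $\E\,\Phi_{ii}(t)^\beta=\exp(\frac12\sigma_i^2\beta(\beta-\kappa_i)t)$. For $i>j$,
\[
\Phi_{ij}(t)=\int_0^t\Phi_{ii}(t,s)\,\Phi_{i-1,j}(s)\,ds,
\]
where the two factors depend on different Wiener processes. Splitting into unit intervals and using induction on $i$, we get
\[
\E\sup_{t\le s\le t+1}\Phi_{ij}(s)^\beta\le Ce^{-ct}\qquad\text{if }0<\beta<\min_{j\le l\le i}\kappa_l .
\]
Thus $\xi_j=\int_0^\infty\Phi_{dj}(t)\,dt$ has finite moments of every order $\beta<\min_{l\ge j}\kappa_l$. This proves the first claim.

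Now let $\kappa=\kappa_k<1$ be the unique minimum, and write $\xi^{(t)}=\xi\circ\theta_t$. For $j>k$, the variable $\xi_j$ has a finite moment of some order greater than $\kappa$. By \eqref{rec},
\[
\xi_k=P\xi^{(1)}_k+B,\qquad P=\Phi_{kk}(1),\quad B>0,\quad\E B^\kappa<\infty .
\]
For $R=\xi_k^{(1)}$, the integrand in $I$ is nonnegative, and $\kappa I=\E[(PR+B)^\kappa-(PR)^\kappa]$ lies in $(0,\E B^\kappa]$. Goldie's theorem gives $s^\kappa\Pp(\xi_k>s)\to C_0\in(0,\infty)$.

Let $\mathsf u=\{1,\dots,k-1\}$, and let $\Phi_{\mathsf u}$ be the corresponding diagonal block of $\Phi$. Then $\E\|\Phi_{\mathsf u}(t)\|^\kappa\le Ce^{-ct}$. By \eqref{rec}, $\xi_{\mathsf u}=\Phi_{\mathsf u}(1)^T\xi^{(1)}_{\mathsf u}+B_{\mathsf u}$, where $\Pp(|B_{\mathsf u}|>s)\le Cs^{-\kappa}$. Iteration gives
\[
\xi_{\mathsf u}=\sum_{l\ge0}\Phi_{\mathsf u}(l)^T(B_{\mathsf u}\circ\theta_l),
\]
with independent factors in each term. For $\rho<1$ close to $1$, a union bound over the events that the $l$th term exceeds $(1-\rho)\rho^ls$ shows that $\Pp(|\xi_{\mathsf u}|>s)\le Cs^{-\kappa}$.

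Fix $z\gg0$ and $t>0$. By \eqref{rec},
\[
\ip{\xi}{z}=\xi^{(t)}_k\,(\Phi(t)z)_k+\ip{\xi^{(t)}_{\mathsf u}}{\Phi_{\mathsf u}(t)z_{\mathsf u}}+R_t .
\]
All three terms are nonnegative, and $R_t$ has a finite moment of some order greater than $\kappa$. By independence and dominated convergence, the tail of the first term is asymptotic to $H_ts^{-\kappa}$, where $H_t=C_0\E(\Phi(t)z)_k^\kappa\in(0,\infty)$. The tail of the second term is at most $C_ze^{-ct}s^{-\kappa}$. Let $\underline H$ and $\overline H$ be the lower and upper limits of $s^\kappa\Pp(\ip{\xi}{z}>s)$. For $0<\delta<\frac12$ we obtain
\[
0<H_t\le\underline H\le\overline H\le(1-2\delta)^{-\kappa}H_t+C_z\delta^{-\kappa}e^{-ct}<\infty .
\]
Replace $H_t$ by $\underline H$ on the right, let $t\to\infty$, and then let $\delta\to0$. This gives $\overline H=\underline H$.
\end{proof}

\begin{corollary}\label{goodcor}
Consider the stochastic Goodwin system \eqref{good} with $V,K>0$, $m\ge1$ and $\sigma_1\cdots\sigma_{n-1}\ne0$. Assume that $\kappa_*>1$, or that $\kappa_*<1$ is attained at only one index. Put $\kappa=\min(\kappa_*,1)$. Then the top Lyapunov exponent is given by \eqref{law}, and the following hold for all small $\e$.
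\begin{enumerate}[\rm(i)]
\item If $\kappa\ge\frac12$, or if $\kappa<\frac12$ and $m<\sec(\pi\kappa)^{1/\kappa}$, there is a globally attracting random equilibrium.
\item If $\kappa<\frac12$ and $m>\sec(\pi\kappa)^{1/\kappa}$, the top Lyapunov exponent is positive and there is no globally attracting random equilibrium, although the system without noise is globally stable.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main}, Lemma~\ref{tail} and Remark~\ref{nonoise}.
\end{proof}

To identify the threshold that is uniform in all parameters, we need a small-gain statement for arbitrary $\e$. The following is a modest variant of the part metric argument in \cite[Section 4.2]{JL2}. It does not require $f$ to be bounded away from zero.

\begin{proposition}\label{sg}
Let $f\in C^1(\R_+,(0,\infty))$ be nonincreasing, with $|yf'(y)|<f(y)$ for all $y\ge0$. Then \eqref{good} has a globally attracting random equilibrium for all $\alpha_i>0$, $\e>0$ and $\sigma_i\in\R$.
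\end{proposition}

\begin{proof}
As in the proof of Lemma~\ref{tail}, a small moment of $\|\Psi^\e(t,0)\|$ decays exponentially. So the input-to-state characteristic map
\[
\mathcal K(\phi)(\omega)=\int_{-\infty}^0\Psi^\e(0,s)e_1\,\phi(\theta_s\omega)\,ds
\]
is defined for bounded $\phi$. Let $\underline Y$ and $\overline Y$ be the lower and upper limits of a pull-back trajectory. As in \cite[Section 3]{JL2}, variation of constants and Fatou's lemma give
\[
\mathcal K(f(\overline Y_n))\le\underline Y\le\overline Y\le\mathcal K(f(\underline Y_n)).
\]
Define $\underline X^0=0$, $\overline X^j=\mathcal K(f(\underline X^j_n))$ and $\underline X^{j+1}=\mathcal K(f(\overline X^j_n))$. These sequences are monotone and enclose $\underline Y$ and $\overline Y$. Their limits satisfy
\[
0\ll\underline X=\mathcal K(f(\overline X_n))\le\overline X=\mathcal K(f(\underline X_n)).
\]
It suffices to show that $\rho=\max_i\overline X_i/\underline X_i$ equals $1$ a.s.

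Let $\rho'\ge\rho(\omega)$ and $\rho'>1$. The function $E(t)=(\rho'\underline X-\overline X)(\theta_t\omega)$ has $E(0)\ge0$. It solves the linear part of \eqref{good} with the continuous input $(\rho'f(\overline X_n)-f(\underline X_n))(\theta_t\omega)$. Since $f$ is nonincreasing and $yf(y)$ is strictly increasing, this input is positive whenever $E_n(t)\ge0$. A first exit time argument gives $E(t)\gg0$ for all $t>0$. Thus $\rho\circ\theta_1\le\rho$, with strict inequality on $\{\rho>1\}$. The two variables have the same law, so $\rho=1$ a.s.
\end{proof}

\begin{corollary}\label{sharp}
Fix $n\ge2$, $V,K>0$ and $m\ge1$. The stochastic Goodwin system has a globally attracting random equilibrium for all positive rates and all noise intensities if and only if $m=1$. For every $m>1$, it has a positive top Lyapunov exponent for some rates and noise intensities.
\end{corollary}

\begin{proof}
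For $m=1$ we have $|yf'(y)|/f(y)=y/(K+y)<1$, and Proposition~\ref{sg} applies. For $m>1$ we have $m^\kappa\cos\pi\kappa=1+\kappa\log m+O(\kappa^2)>1$ when $\kappa$ is small. Choose $\sigma_1$ large and apply Corollary~\ref{goodcor}(ii).
\end{proof}

\begin{example}[Two-stage Goodwin system]
Let $n=2$ and let $\e$ be small. If $\sigma_1^2\le4\alpha_1$ and $\sigma_1^2\notin\{0,2\alpha_1\}$, the system is globally stable for every $m\ge1$. For $\sigma_1^2=6\alpha_1$ the threshold is $m=8$, and for $\sigma_1^2=8\alpha_1$ it is $m=4$. These are the deterministic secant thresholds for three and four equal stages. For $\sigma_1^2=16\alpha_1$ the Hill coefficient $m=2$ already gives chaos, because $2^{1/8}\cos(\pi/8)>1$.
\end{example}

\begin{example}[Positive It\^o decay rates]\label{ito}
In \cite[Example 4.1]{JL2} the It\^o rates $\alpha_i-\sigma_i^2/2$ are positive. This means $\kappa_*>1$, so $\Lambda=-m$. Hence, if $\sigma_1\cdots\sigma_{n-1}\ne0$, then for arbitrary $V$, $K$ and $m$ the system is globally stable once $\e$ is small. Its exponent is $-\e(m+1+o(1))$. The small-gain condition of that example fails for small $\e$.

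The chaotic systems of Corollary~\ref{goodcor}(ii) also satisfy the standing hypotheses of \cite{JL2}: a cooperative linear part with negative top Lyapunov exponent, and a bounded anti-monotone output. As in Examples 4.5--4.7 of that paper, their It\^o drift matrix has a positive diagonal entry.
\end{example}

\begin{example}[Irreducible networks]
Let (A) and (H) hold, let $A$ be irreducible, and let $\Phi$ have a negative top Lyapunov exponent. By \eqref{rec}, $\xi=P\,(\xi\circ\theta_1)+Q$, where $P=\Phi(1)^T$ and $Q$ have positive entries and moments of all orders. Kesten's theorem \cite[Theorems 3 and 4]{K} then applies under two further conditions:
\begin{itemize}
\item the logarithms of the spectral radii of products of matrices in the support of $P$ generate a dense subgroup of $\R$;
\item $\E(\min_i\sum_jP_{ij})^{\kappa_0}\ge d^{\kappa_0/2}$ for some $\kappa_0>0$.
\end{itemize}
It yields $\bar\kappa>0$ such that $s^{\bar\kappa}\Pp(\ip{\xi}{z}>s)$ has a finite positive limit for every $z\gg0$. The paths $\sigma_iW^i_t=st$ show that the support of $P$ contains $e^se^{A^T}$ for every $s\in\R$, and this gives both conditions. So if $\bar\kappa\ne1$, Theorem~\ref{main} applies with $\kappa=\min(\bar\kappa,1)$.
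\end{example}

\section{Discussion}

For negative feedback through a long-lived end product, the single number $m^\kappa\cos\pi\kappa$ determines both the Lyapunov exponent and the global behaviour. Neither the amplitude of the feedback nor the number of species enters it. The network and its noise matter only through the tail index $\kappa$. A global criterion is possible because the growth formula of Proposition~\ref{growth} holds for solutions and for their differences alike. Applied to a solution, it fixes the average gain. Applied to a difference, it converts that gain into contraction or expansion.

The results have the following limits. They do not give an explicit range of $\e$, and they do not decide stability when $m^\kappa\cos\pi\kappa=1$. For the Goodwin system we excluded $\kappa_*=1$ and a repeated minimum below $1$. We expect logarithmic corrections to the intermediate estimates in these cases, with \eqref{law} unchanged, but we have not proved this. The pull-back convergence in Theorem~\ref{main}(ii) is exponential in $L^p$, and hence almost sure along integer times. We do not claim the almost sure pull-back convergence in continuous time that \cite{JL2} obtains under its small-gain condition.

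When all decay rates are comparable, we do not know the stability boundary. In particular, Example~\ref{ito} shows that the present mechanism does not operate when all It\^o rates are positive. Whether the Goodwin system can be chaotic in that range, for instance through shear at large $m$, is not settled here.

\end{document}
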